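\documentclass[12pt]{iopart}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\artanh}{\mathrm{artanh}\,}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Su}{\mathcal{S}}

\begin{document}

\title[Orbits near an extreme black hole surrounded by matter]
{Circular and spherical orbits near the horizon of an extreme black hole surrounded by matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study test particles close to the degenerate horizon of a general stationary and axisymmetric black hole in
Einstein-Maxwell theory. The black hole may be distorted by surrounding matter and fields, and no equatorial symmetry
is assumed. In the extreme Kerr-Newman spacetime, time-like, bound and stable circular geodesics are known to reach the
horizon from $a=J/M^2=1/2$, $1/\sqrt3$ and $1/\sqrt2$ on. Defining $M$ by the horizon's angular momentum and charge,
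$M^4=J^2+M^2Q^2$, we show that the general thresholds are $a=1/2$, $\sqrt{4a^2-1}=(1+a^2)M\Omega$ and
$2a^2/(1+2a^2)=\lambda$. Here $\Omega$ is the angular velocity of the horizon and $\lambda$ is a single distortion
parameter. It vanishes if $Q=0$ and takes every real value in exact solutions if $Q\ne0$. We also obtain the thresholds
for inclined orbits and charged particles. In particular, stable circular orbits always reach the horizon of an
uncharged extreme black hole in asymptotically flat surroundings obeying the null energy condition, and the critical
inclinations for existence and stability are exactly those of the Kerr solution.
\end{abstract}

\pacs{04.20.-q, 04.40.Nr, 04.70.Bw}

\vspace{2pc}

\section{Introduction}
Bardeen \emph{et al.} \cite{B72} found that the prograde photon orbit, the marginally bound orbit and the marginally
stable orbit of an extreme Kerr black hole share the radial coordinate of the horizon. In other words, time-like, bound
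and stable circular geodesics exist at radii arbitrarily close to that of the horizon. Ulbricht and Meinel \cite{UM}
showed that for the extreme Kerr-Newman solution these three properties hold precisely for $a=J/M^2\ge1/2$, $1/\sqrt3$
and $1/\sqrt2$. The last threshold was extended to charged particles by Schroven and Grunau \cite{SG}. Critical
inclinations of spherical orbits are known for the Kerr solution \cite{CD,SW} and, for photons, for the Kerr-Newman
solution \cite{CHJ}. For black holes surrounded by matter, Zaslavskii \cite{Z} expressed the equatorial thresholds by
Taylor coefficients of the metric; see also Hejda and Bi\v{c}\'ak \cite{HB} for charged particles. In these two works
the coefficients have to be supplied separately for each model.

We use the field equations to determine the thresholds for all regular degenerate horizons with an electrovacuum
neighbourhood. For neutral particles on circular orbits the result is
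\begin{equation}\label{main}
\begin{array}{ll}
\mbox{time-like orbits reach the horizon if}\quad & a>1/2\,,\\
\mbox{they are bound there if} & \sqrt{4a^2-1}>(1+a^2)M\Omega\,,\\
\mbox{they are stable there if} & 2a^2/(1+2a^2)>\lambda\,,
\end{array}
\end{equation}
and each property fails if its inequality is reversed. The number $\lambda$, defined in (\ref{lambda}), compares the
outward growth of the equatorial circumference with that of the area. The last line presupposes that the area grows
outwards, which we derive from the null energy condition. The Kerr-Newman values $(1+a^2)M\Omega=a$ and $\lambda=1-a^2$
give back the thresholds of \cite{UM}. Our general criteria (\ref{exist}) and (\ref{S}) include inclined orbits and
charged particles. They require neither an equatorial plane nor separable equations of motion.

Two geometric facts behind these results are known. The horizon geometry is always that of the Kerr-Newman solution
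\cite{LP,AP}, and its first-order transverse deformations form a three-parameter family, as shown by Li and Lucietti
\cite{LL} (in vacuum only the Kerr deformation remains \cite{LL0}). We rederive both in coordinates suited to the orbit
problem. Li and Lucietti asked whether the deformations not accounted for by known solutions are obstructed at higher
order. We show that all deformations with outward growing area belong to exact solutions, so that $\lambda$ cannot be
eliminated from (\ref{main}).

\section{Metric and electromagnetic field near a degenerate horizon}\label{sec:metric}
We assume that the source-free Einstein-Maxwell equations hold in a neighbourhood of the horizon, however small. In Weyl
coordinates $\rho=r\sin\theta$, $z=r\cos\theta$ a degenerate horizon is located at $r=0$, see \cite{AP,CN}. With
$u=\cos\theta$ and $X=H\sin^2\theta$ we write
\begin{equation}\label{metric}
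\d s^2=\frac1H\left[-r^2\d t^2+\Lambda^2\left(\frac{\d r^2}{r^2}+\d\theta^2\right)\right]
+X(\d\phi-\omega\,\d t)^2\,,
\end{equation}
\begin{equation}
A=-\Psi\,\d t+A_\phi(\d\phi-\omega\,\d t)\,.
\end{equation}
We call the horizon regular if $H$, $\Lambda$, $\omega$, $\Psi$ and $A_\phi/\sin^2\theta$ are smooth functions of
$(r,u)\in[0,r_0)\times[-1,1]$, with $H,\Lambda>0$ and with $H=\Lambda$ on the axis $u=\pm1$. The last condition excludes
conical singularities. (A magnetic charge of the black hole is excluded too. For neutral particles this is no
restriction, because a duality rotation removes it.) For the extreme Kerr-Newman solution, $r+M$ is the Boyer-Lindquist
radius.

The Ernst potentials $\Phi=A_\phi+\ii B$ and $\E=X+|\Phi|^2+\ii\chi$ of the axial Killing vector are defined by
\begin{equation}\label{B}
B_{,u}=H(\Psi_{,r}+A_\phi\omega_{,r})\,,\qquad r^2B_{,r}=-X(\Psi_{,u}+A_\phi\omega_{,u})\,,
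\end{equation}
\begin{equation}\label{tau}
\tau_u=HX\omega_{,r}\,,\qquad r^2\tau_r=-X^2\omega_{,u}\,,\qquad \tau=\d\chi-2\,\im(\bar\Phi\,\d\Phi)\,.
\end{equation}
They are constant on each half of the axis, and integration in $u$ shows that they are smooth up to $r=0$.
Consequently $\omega$ and $\Psi$ have constant values $\Omega$ and $\Psi_{\rm H}$ on the horizon. We fix the additive
constants by
\begin{equation}\label{axis}
\Phi=\mp\ii Q\,,\qquad \E=Q^2\mp4\ii J\qquad\mbox{at}\quad u=\pm1\,.
\end{equation}
Then $Q$ is the charge of the horizon and $J$ is its angular momentum, including the electromagnetic contribution. We
choose orientations such that $J,Q\ge0$.

Both potentials $F=\E,\Phi$ satisfy $X\Delta F=(\nabla\E-2\bar\Phi\nabla\Phi)\cdot\nabla F$, with the operators of flat
three-space. These are the equations of a harmonic map into the complex hyperbolic plane \cite{E,Ma}. At $r=0$ they
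state that $(\E,\Phi)$ runs along a geodesic with affine parameter $\artanh u$. Its two end points (\ref{axis}) must be
distinct, so $J$ and $Q$ do not both vanish. We may therefore define $M>0$ by $M^4=J^2+M^2Q^2$. This need not be the
total mass of the spacetime. We use it as the unit of length and put
\begin{equation}
\fl a=J/M^2\,,\qquad q=Q/M\,,\qquad a^2+q^2=1\,,\qquad s=1+a^2\,,\qquad \sigma=r/s\,.
\end{equation}

The calculation becomes short in the potentials $\xi,\eta$ given by $\Phi=Z_1/Z_0$, $\E=Z_2/Z_0$ and
\begin{equation}\label{Z}
\begin{array}{l}
Z_0=1+\ii a\xi+q\eta\,,\qquad Z_1=aq-\ii q\xi+2a\eta\,,\\
Z_2=1+3a^2-\ii a(3+a^2)\xi-q^3\eta\,.
\end{array}
\end{equation}
One checks that $\re(\bar Z_0Z_2)-|Z_1|^2=s^2D$, where $D=1-|\xi|^2-|\eta|^2$. Thus (\ref{Z}) is an isometry between
the target space and the unit ball with the metric
\begin{equation}\label{h}
h=\frac{|\d\xi|^2+|\d\eta|^2}{D}+\frac{(\d D)^2}{4D^2}+\nu^2\,,\qquad
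\nu=\frac{\im(\bar\xi\,\d\xi+\bar\eta\,\d\eta)}{D}\,.
\end{equation}
The axis values (\ref{axis}) become $(\xi,\eta)=(\pm1,0)$, and the field equations read
\begin{equation}\label{ernst}
D\,\Delta F=-2(\bar\xi\nabla\xi+\bar\eta\nabla\eta)\cdot\nabla F\,,\qquad F=\xi,\eta\,.
\end{equation}
Neither contains $a$ or $q$ any more. With $\tilde D=D/(1-u^2)$ we have
\begin{equation}\label{Htau}
H=s^2\tilde D/|Z_0|^2\,,\qquad \tau=-2X(\nu+\d\arg Z_0)\,.
\end{equation}
The remaining Einstein equations are the usual quadratures $k_{,\rho}=\rho(h_{\rho\rho}-h_{zz})$,
$k_{,z}=2\rho h_{\rho z}$ for $k=\ln(\Lambda\sin\theta/r)$. In terms of $x=\ln r$ and $u$ they are
\begin{eqnarray}
(\ln\Lambda)_{,x}&=&1-(1-u^2)^2h_{uu}+(1-u^2)(h_{xx}-2uh_{xu})\,,\label{Lx}\\
(\ln\Lambda)_{,u}&=&u\,\frac{1-(1-u^2)^2h_{uu}}{1-u^2}+uh_{xx}+2(1-u^2)h_{xu}\,.\label{Lu}
\end{eqnarray}

The geodesic from $(-1,0)$ to $(1,0)$ is the real diameter of the ball. Hence $\eta=0$ and
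$\xi=\tanh(c_1\artanh u+c_0)$ on the horizon. Since $H$ is finite and positive at the poles, $c_1=1$, and its values
there are $s\exp(\mp2c_0)$. By (\ref{Lu}), $\Lambda$ is constant on the horizon. The condition $H=\Lambda$ at both poles
thus gives $c_0=0$ and $\Lambda=s$.

We now insert $\xi=u+\sigma\xi_1(u)+O(\sigma^2)$ and $\eta=\sigma\eta_1(u)+O(\sigma^2)$ into (\ref{ernst}); expansions
of this type are studied for the vacuum case in \cite{HKWX}. Both $\xi_1$ and $\eta_1$ vanish at $u=\pm1$. With
$\re\xi_1=(1-u^2)\psi$ the terms of first order give
\begin{equation}
\fl [(1-u^2)\psi']'+2\psi=0\,,\quad (1-u^2)\im\xi_1''+2u\,\im\xi_1'=0\,,\quad (1-u^2)\eta_1''+2\eta_1=0\,.
\end{equation}
The first equation is Legendre's, so $\psi\propto u$. The second gives $\im\xi_1'\propto1-u^2$, and the boundary values
force $\im\xi_1=0$. The third states that $(1-u^2)\eta_1'+2u\eta_1$ is constant, and this constant vanishes at $u=1$.
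Together with (\ref{Lx}) we obtain, up to $O(\sigma^2)$,
\begin{equation}\label{first}
\begin{array}{ll}
\xi=u-\alpha\sigma u(1-u^2)\,,\qquad & \eta=-\beta\sigma(1-u^2)\,,\\
\tilde D=1+2\alpha\sigma u^2\,, & \Lambda=s(1+2\alpha\sigma)\,,
\end{array}
\end{equation}
with a real constant $\alpha$ and a complex constant $\beta=\beta_1+\ii\beta_2$. This is the three-parameter family of
\cite{LL} in our coordinates. The Kerr-Newman solution has $\alpha=1$, $\beta=q$.

Since $\nu=O(\sigma^2)$, equations (\ref{B}), (\ref{tau}) and (\ref{Htau}) give, to the same accuracy,
\begin{equation}
\omega_{,r}=-\frac{2\,\im(\bar Z_0Z_{0,u})}{s^2\tilde D}\,,\qquad
\Psi_{,r}=\frac{\im(\bar Z_0Z_{1,u}+\bar Z_1Z_{0,u})}{s^2\tilde D}\,.
\end{equation}
In these expressions, as well as in $H$ and $A_\phi$, the first-order terms containing $\beta_2$ are odd in $u$. We will
not need their form, and write $\simeq$ when they and all higher orders are omitted. Integration yields
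\begin{eqnarray}
s(\Omega-\omega)&\simeq&2a\sigma-a\sigma^2\left[\alpha(1-u^2)+q\beta_1(1+u^2)\right],\label{om}\\
s(\Psi_{\rm H}-\Psi)&\simeq&q^3\sigma-\frac{\sigma^2}{2}\left[q^3\alpha(1-u^2)+(1-3a^2)\beta_1(1+u^2)\right].\label{Ps}
\end{eqnarray}

A sphere of constant $t$ and $r$ has the area $\mathcal A=4\pi s(1+2\alpha\sigma)+O(\sigma^2)$, and at $u=0$ we have
$g_{\phi\phi}=s^2(1+2q\beta_1\sigma)+O(\sigma^2)$. For $\alpha\ne0$ we define the distortion parameter
\begin{equation}\label{lambda}
\lambda=\lim_{r\to0}\frac{\d\ln g_{\phi\phi}|_{u=0}}{\d\ln\mathcal A}=\frac{q\beta_1}{\alpha}\,.
\end{equation}
It equals $q^2$ for the Kerr-Newman solution. For $Q=0$ it vanishes, whatever the external fields are.

\section{Range of the deformation parameters}\label{sec:range}
We first determine the sign of $\alpha$. Suppose that the surface $t=0$ continues as a space-like hypersurface,
transversal to the Killing vector $\partial_t$, up to a closed surface $\Su$ around the black hole. We require that the
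region between $\Su$ and each small sphere $r={\rm const}$ is compact, and that signals from these spheres can reach the
world tube of $\Su$. On $\Su$ let $\partial_t$ be time-like and the outward null expansion positive. A large sphere
around a single black hole in an asymptotically flat spacetime has these properties. Finally, let the matter satisfy the
null energy condition. We use a fastest-signal argument of the kind employed in \cite{PSW}.

Normalize null vectors $\ell$ by $\ell\cdot\partial_t=-1$. The outward expansion of $\Su$ then has a lower bound
$\vartheta_0>0$. Consider the causal curves that leave a small sphere $r={\rm const}$ at $t=0$, stay between this sphere
and $\Su$, and end on the world tube of $\Su$. By compactness one of them arrives at the earliest possible time $t_1$. It
does not return to the inner sphere, since otherwise a time translate of its last part would arrive earlier. It is a
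null geodesic, orthogonal to the initial sphere and to the copy of $\Su$ at $t_1$, and has no focal point before its
end. Otherwise it could be deformed into a time-like curve \cite[section 4.5]{HE}, and $t_1$ could be lowered.

Near its end this geodesic lies in the outgoing null hypersurfaces of both surfaces. The one from the small sphere cannot
enter the past of the other, again because $t_1$ is minimal. It therefore has at least the same expansion where the two
touch. By the Raychaudhuri equation its expansion does not increase along the geodesic, so the initial value is at least
$\vartheta_0$. From (\ref{metric}) and (\ref{first}) this initial value is
\begin{equation}
\frac{H\Lambda_{,r}}{\Lambda^2}=\frac{2\alpha}{1+a^2u^2}+O(r)\,.
\end{equation}
Letting $r\to0$, we find
\begin{equation}\label{pos}
\alpha\ge\vartheta_0/2>0\,.
\end{equation}
The inequality $\alpha>0$ is assumed from now on. No other information about the surroundings will be used.

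Next we construct exact solutions. Let $(\xi,\eta)$ solve (\ref{ernst}), be analytic in $(r,u)$ near $r=0$, and equal
$(u,0)$ on the horizon and on the axis. Let $\nu$ be analytic too, with $\nu_r=0$ on the axis. For \emph{any} pair
$(a,q)$, equations (\ref{Z}) and (\ref{Htau}) then give analytic functions $H>0$ and $A_\phi/\sin^2\theta$. Since
$\tau_r/X$ and $B_{,r}$ vanish on the axis, (\ref{B}) and (\ref{tau}) give analytic $\omega$ and $\Psi$. By (\ref{h}),
the functions $h_{xx}$, $(1-u^2)^2h_{uu}$ and $(1-u^2)h_{xu}$ are analytic, and the last two have the axis values $1$ and
$-u(\ln\tilde D)_{,x}/2$. Thus (\ref{Lx}) and (\ref{Lu}), with $\Lambda=s$ at $r=0$, give an analytic $\Lambda$
satisfying $\Lambda=s\tilde D=H$ on the axis. We have obtained an electrovacuum solution with a regular horizon. As
$\Lambda$, $\omega$ and $\Psi$ depend on $u$ only at order $r^2$, the metric and the field strength continue through
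$r=0$ in the coordinates defined by $\d t'=\d t+(s+2\alpha r)\d r/r^2$ and
$\d\phi'=\d\phi+(\Omega-2ar/s^2)(s+2\alpha r)\d r/r^2$.

The requirements on $(\xi,\eta)$ are preserved if $r$ is rescaled or $\eta$ is multiplied by a constant phase. It is
therefore enough to realize every ratio $|\beta|/\alpha$. The potentials $(\xi,\eta)$ of an extreme Kerr-Newman solution
with charge parameter $q'$ give $|\beta|/\alpha=q'\in[0,1]$. Using them with a different $q$ is a symmetry transformation
of the kind by which Ernst and Wild \cite{EW} magnetized the Kerr solution.

For the larger ratios we take $\xi$ and $\eta$ real, so that $\nu=0$. Then (\ref{h}) is the Klein model of the real
hyperbolic plane. It is the space of positive symmetric $2\times2$ matrices $K$ modulo scale, with
\begin{equation}\label{klein}
\xi=\frac{K_{11}-K_{22}}{K_{11}+K_{22}}\,,\qquad \eta=\frac{2K_{12}}{K_{11}+K_{22}}\,.
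\end{equation}
For $\det K\propto\rho^2$ the harmonic map equations (\ref{ernst}) take the form $\nabla\cdot(K^{-1}\nabla K)=0$. This
is the equation obeyed, in Weyl coordinates, by the scalar products of two commuting Killing vectors of a Ricci-flat
metric. We use the Riemannian form of Carter's vacuum solution \cite{C},
\begin{equation}
\fl (w_1^2-w_2^2)\left(\frac{\d w_1^2}{F_1}+\frac{\d w_2^2}{F_2}\right)
+\frac{F_1(\d\varphi_1+w_2^2\,\d\varphi_2)^2+F_2(\d\varphi_1+w_1^2\,\d\varphi_2)^2}{w_1^2-w_2^2}\,,
\end{equation}
which is Ricci-flat whenever $F_1(w_1)$ and $F_2(w_2)$ are linear functions with opposite constant terms. For $0<c<1$
put
\begin{equation}
\fl F_1=w_1-1\,,\quad F_2=1-\frac{w_2}{c}\,,\quad w_1=1+r(1+u)\,,\quad w_2=c-\frac{r(1-u)}{c}\,.
\end{equation}
Then $\d w_1^2/F_1+\d w_2^2/F_2=2(\d\rho^2+\d z^2)/r$ and $F_1F_2=\rho^2/c^2$, so $\rho$ and $z$ are Weyl coordinates.
The Killing vectors $\partial_{\varphi_1}-\partial_{\varphi_2}$ and $c^3\partial_{\varphi_1}-c\,\partial_{\varphi_2}$
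have the scalar products
\begin{equation}
K_{ik}=\frac{F_1\,b_i(w_2)b_k(w_2)+F_2\,b_i(w_1)b_k(w_1)}{w_1^2-w_2^2}\,,
\end{equation}
where $b_1(w)=1-w^2$ and $b_2(w)=c(c^2-w^2)$. The matrix $K/r$ is analytic near $r=0$. Only $K_{11}$ is non-zero at
$u=1$, and only $K_{22}$ at $u=-1$. Up to $O(r^3)$,
\begin{equation}
\begin{array}{l}
K_{11}=r(1+u)(1-c^2-4ru)\,,\qquad K_{12}=2(c+1/c)\,r^2(1-u^2)\,,\\
K_{22}=r(1-u)(1-c^2+4ru)\,.
\end{array}
\end{equation}
Hence (\ref{klein}) meets all our requirements, and comparison with (\ref{first}) gives $\alpha=4s/(1-c^2)$ and
$|\beta|/\alpha=(c+1/c)/2$. This covers the interval $(1,\infty)$.

\emph{For given $J$ and $Q$, every $\alpha>0$ and every complex $\beta$ thus occur in an exact solution. If $Q\ne0$,
every real $\lambda$ occurs.} These solutions are defined in a neighbourhood of the horizon. We do not discuss which
matter distributions can complete them to asymptotically flat spacetimes.

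\section{Constants of motion and effective potential}
A particle of mass $m$ and charge $e$ has a conserved energy $E$ and a conserved canonical angular momentum $L$.
Multiplication of the mass shell condition by $\Lambda^2/H$ shows that, in a time parameter analogous to Mino's
\cite{Mi}, the motion in $x=\ln r$ and $\theta$ obeys
\begin{equation}\label{eom}
\ddot x=-\frac12U_{,x}\,,\qquad \ddot\theta=-\frac12U_{,\theta}\,,\qquad \dot x^2+\dot\theta^2+U=0\,,
\end{equation}
where $U=V-W^2$ and
\begin{equation}\label{VW}
V=\frac{\Lambda^2m^2}{H}+\frac{\Lambda^2(L-eA_\phi)^2}{H^2\sin^2\theta}\,,\qquad
W=\frac{\Lambda}{r}(E-\omega L-e\Psi)>0\,.
\end{equation}
Up to a common factor, a locally non-rotating observer measures the energy $W$ and the momentum components $\dot x$,
$\dot\theta$ and $\Lambda(L-eA_\phi)/(H\sin\theta)$. We introduce the constants
\begin{equation}
\fl \gamma=E-\Omega L-e\Psi_{\rm H}\,,\quad j=\frac{L-aqe}{s}\,,\quad P=2aj+qe\,,\quad
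\tilde P=2aqj+(1-2a^2)e\,,
\end{equation}
and note that $L=j+a(P-aj)$. From (\ref{om}) and (\ref{Ps}) we get
\begin{equation}\label{W}
\fl W=\frac{\Lambda}{s}\left(\frac{\gamma}{\sigma}+\Pi\right),\qquad
\Pi\simeq P-\frac{\sigma}{2}\left[\alpha P(1-u^2)+\beta_1\tilde P(1+u^2)\right],
\end{equation}
where $\Pi$ is smooth and independent of $\gamma$. By (\ref{Htau}),
\begin{equation}
\fl V=\frac{\Lambda^2}{s^2}\left[\frac{m^2|Z_0|^2}{\tilde D}+\frac{T^2}{\tilde D^2(1-u^2)}\right],\qquad
T=\frac{L|Z_0|^2-e\,\re(\bar Z_0Z_1)}{s}\,.
\end{equation}
With $T_0=j+(L-j)u^2$, equations (\ref{Z}) and (\ref{first}) give
\begin{eqnarray}
|Z_0|^2&\simeq&1+a^2u^2-2\sigma(1-u^2)(a^2\alpha u^2+q\beta_1)\,,\\
T&\simeq&T_0-\sigma(1-u^2)\left[2\alpha(L-j)u^2+\beta_1(2qj-ae)\right].
\end{eqnarray}
On the horizon $V$ therefore equals
\begin{eqnarray}
V_0(\theta)&=&m^2(1+a^2u^2)+\frac{T_0^2}{1-u^2}\nonumber\\
&=&m^2+j^2+u^2\left[\frac{L^2}{1-u^2}-(L-j)^2+a^2m^2\right].\label{V0}
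\end{eqnarray}
Because $\Lambda=H$ on the axis, $V-L^2/\sin^2\theta$ is smooth. Hence $V-V_0$ and its derivatives with respect to $x$
and $\theta$ are $O(\sigma)$ uniformly in $\theta$.

To examine orbits near a small value $\sigma_0$ we set $\sigma=\sigma_0\rme^y$ and $\gamma=\sigma_0^2g$. Then $U$ is a
smooth function of $y$, $\theta\in(0,\pi)$, $\sigma_0\ge0$ and the parameters $g,m^2,e,j$:
\begin{equation}\label{U}
U=V_0(\theta)-P^2+\sigma_0\left[G(\theta)\,\rme^y-2Pg\,\rme^{-y}\right]+O(\sigma_0^2)\,.
\end{equation}
The two terms of $V$ and the term $-W^2$ contribute, in this order,
\begin{eqnarray}
G&\simeq&2m^2\left[2\alpha-\alpha q^2u^2-q\beta_1(1-u^2)\right]+2T_0\left[2\alpha j-\beta_1(2qj-ae)\right]\nonumber\\
&&-P\left[\alpha P(3+u^2)-\beta_1\tilde P(1+u^2)\right].
\end{eqnarray}
We insert $\beta_1=q\alpha+\delta$. The terms proportional to $\alpha$ add up to $2s\alpha[m^2-P(P-aj)]$. Those
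proportional to $\delta$ have a common factor $q$, and $q\delta=\alpha(\lambda-q^2)$. The part of $G$ which is even in
$u$ is thus
\begin{eqnarray}
\fl G\simeq2s\alpha\left[m^2-P(P-aj)\right]\nonumber\\
+\,\alpha(\lambda-q^2)\left[(2m^2+e^2)u^2-2m^2-4q^2j^2+6aqje+(1-2a^2)e^2\right].\label{G}
\end{eqnarray}

\section{Orbits approaching the horizon and the photon threshold}\label{sec:exist}
We consider photons ($m=e=0$) or massive particles with a fixed ratio $e/m$ such that $qe<m$. This includes all neutral
particles and, if $Q=0$, all charged ones. A \emph{circular} orbit is a constant solution of (\ref{eom}). Inclined orbits
of exactly constant $r$ cannot be expected in a distorted spacetime. We therefore call an orbit \emph{spherical} if it is
a periodic solution of (\ref{eom}) on which $\theta$ has exactly one local maximum per period. This includes the usual
spherical orbits of the Kerr-Newman spacetime. By the speed $v$ and the inclination $\iota\in[0,\pi]$ of an orbit we mean
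the largest speed and the largest angle to the $\phi$ direction measured along it by locally non-rotating observers. An
\emph{approaching sequence} is a sequence with $\max r\to0$ which consists either of circular orbits or of spherical
orbits with $\iota$ bounded away from zero.

Let such a sequence be given. A common positive factor in $m,e,E,L$ does not change an orbit. We may thus assume that
$m^2+j^2=1$ and, passing to a subsequence, that $m,e,j$ converge. If $m\to0$, then $e\to0$ and
$|T_0|\to1+a^2u^2$. In every case $W^2\ge V\ge m^2+T_0^2+O(\sigma)$ is therefore bounded away from zero. Equations
(\ref{eom}) and (\ref{W}) imply
\begin{equation}\label{xdd}
\ddot x=W(P-W)+O(\sigma W^2)\,,\qquad \ddot\theta=-\frac12V_0'(\theta)+O(\sigma W^2)\,.
\end{equation}
At the smallest radius of an orbit $\ddot x\ge0$. There $W\le P+O(\sigma)$, which means $\gamma\le C\sigma_{\min}^2$ with
a constant $C$ independent of the orbit. By (\ref{W}) the inequality $W\le P+O(\sigma)$ then holds along the whole orbit.
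At the largest radius $\ddot x\le0$ gives $W=P+O(\sigma)$. Altogether,
\begin{equation}\label{gamma}
-C\sigma_{\max}^2\le\gamma\le C\sigma_{\min}^2\,.
\end{equation}

The limiting constants thus satisfy $P>0$ and $P^2\ge m^2+T_0^2$ for some $u$. In particular $2aj=P-qe>0$. We also have
$P\ge j$. Indeed, $P<j$ would require $q>0$ and would give $L=q^2j+aP>(q^2+a)P\ge P$. As $T_0$ lies between $j$ and $L$,
this would contradict $P\ge|T_0|$. From $P\ge j>0$ we get $L\ge j>0$. By (\ref{V0}), $V_0$ is then a symmetric well which
diverges at the poles. Its only critical point is a non-degenerate minimum $m^2+j^2$ at $\theta=\pi/2$.

For circular orbits (\ref{xdd}) now gives $\theta=\pi/2+O(\sigma)$ and, in the limit, $P^2=m^2+j^2$. For spherical orbits
this equality would imply $\dot x^2+\dot\theta^2=W^2-V\to0$ and hence $\iota\to0$, which we have excluded. So
$P^2>m^2+j^2$. Starting at the largest radius, where $\dot x=0$, the function $\theta$ converges on bounded time
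intervals, together with $\dot\theta$ and $\ddot\theta$, to the oscillation
\begin{equation}\label{osc}
\dot\theta^2+V_0(\theta)=P^2\,.
\end{equation}
Since $\theta$ has one maximum per period, the periods converge to the period $\T$ of (\ref{osc}). As $\dot x$ is
bounded, so is $\sigma_{\max}/\sigma_{\min}$. Now (\ref{gamma}) shows that $g$ is bounded and $W=P+O(\sigma)$ everywhere.
By (\ref{xdd}), $\dot x=O(\sigma)$.

In the limit the speed and the angle are largest at $\theta=\pi/2$. Rescaling once more, we can express the limiting
constants by the limits $v\in(0,1]$ and $\iota\in[0,\pi/2)$:
\begin{equation}\label{norm}
P=1\,,\qquad m=\sqrt{1-v^2}\,,\qquad j=v\cos\iota\,.
\end{equation}
The relation $P=2aj+qe$ becomes
\begin{equation}\label{exist}
2av\cos\iota+\frac{qe}{m}\sqrt{1-v^2}=1\,.
\end{equation}
For photons $v=1$ and the second term is absent.

Conversely, take a solution of (\ref{exist}) in this range, with $v<1$ for massive particles and $v=1$ for photons, and
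choose the constants (\ref{norm}). We denote the time average over (\ref{osc}) by $\langle\,\cdot\,\rangle$; for
$\iota=0$ it is the value at $\theta=\pi/2$. A circular orbit at $y=0$ is a solution of
\begin{equation}\label{circ}
U_{,\theta}=0\,,\qquad U_{,y}/\sigma_0=0\,,\qquad U=0\,.
\end{equation}
For $\iota=0$ and $\sigma_0=0$ these equations hold with $\theta=\pi/2$ and $2Pg=-\langle G\rangle$. Their Jacobian with
respect to $(\theta,g,j)$ is $4V_0''(\pi/2)(v-2a)$. If $v\ne2a$, the implicit function theorem yields a circular orbit
for every small $\sigma_0$.

For $\iota>0$ we use the return map of (\ref{eom}) to the section $\theta=\pi/2$, $\dot\theta>0$, with the coordinates
$y$ and $p=\dot y$. It preserves area and is smooth near $y=p=\sigma_0=0$. By (\ref{U}) it has the form
\begin{equation}\label{map}
(y,p)\mapsto\left(y+\T p+O(p^3)+O(\sigma_0)\,,\ p+\sigma_0f(y,p,\sigma_0)\right),
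\end{equation}
\begin{equation}\label{f}
f(y,0,0)=-\frac{\T}{2}\left[\langle G\rangle\rme^y+2Pg\,\rme^{-y}\right].
\end{equation}
We look for a fixed point with $y=0$ and divide the second fixed point condition by $\sigma_0$. For $\sigma_0=0$ the two
conditions hold with $p=0$ and $2Pg=-\langle G\rangle$, and their Jacobian with respect to $(p,g)$ is $-P\T^2\ne0$. Hence
there is a spherical orbit for every small $\sigma_0$. We have shown:

\emph{All accumulation points $(v,\iota)$ of approaching sequences satisfy (\ref{exist}), with $0<v\le1$ and
$\iota<\pi/2$. Every such solution, with $v<1$ for massive particles and $v=1$ for photons, is the limit of a continuous
family of orbits reaching the horizon, except possibly when $\iota=0$ and $v=2a$.}

For neutral particles (\ref{exist}) reads $v=1/(2a\cos\iota)$. Time-like geodesics with limiting inclination $\iota$
therefore reach the horizon if
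\begin{equation}\label{photon}
2a\cos\iota>1\,,
\end{equation}
and do not if $2a\cos\iota<1$. For $a>1/2$, that is $3J>2Q^2$, spherical photon orbits arrive at the horizon exactly at
the critical inclination $\cos\iota=1/(2a)$. These statements are independent of the surroundings.

\section{Marginally stable and marginally bound orbits}
Consider an approaching sequence with limit $(v,\iota)$. On a circular orbit (\ref{U}) and (\ref{circ}) give
$2Pg=-G+O(\sigma_0)$. The Hessian of $U$ thus has the entries
\begin{equation}
\fl U_{,\theta\theta}=V_0''(\pi/2)+o(1)\,,\qquad U_{,y\theta}=O(\sigma_0)\,,\qquad
U_{,yy}=\sigma_0\left[2\langle G\rangle+o(1)\right].
\end{equation}
For small $\sigma_0$ the orbit is a strict minimum of $U$, hence stable, if $\langle G\rangle>0$. It is a saddle, hence
unstable, if $\langle G\rangle<0$.

On a spherical orbit we let $\sigma_0$ be the value of $\sigma$ on the section. By section \ref{sec:exist} the orbit is a
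fixed point of (\ref{map}) with $y=0$, $p\to0$ and bounded $g$. The condition $f=0$ forces $2Pg\to-\langle G\rangle$, and
so $f_{,y}\to-\T\langle G\rangle$. The linearization $\mathcal M$ of the map has determinant one, and therefore
\begin{equation}
2-\mathrm{tr}\,\mathcal M=\det(\mathcal M-1)=\sigma_0\left[\T^2\langle G\rangle+o(1)\right].
\end{equation}
The orbit is elliptic, that is linearly stable, if $\langle G\rangle>0$. It is hyperbolic if $\langle G\rangle<0$.

Since $V_0$ is even in $u$, the odd part of $G$ drops out of the average. This removes $\beta_2$, the only first-order
trace of a broken equatorial symmetry. From (\ref{G}) and (\ref{norm}) we obtain $\langle G\rangle=\alpha S$ with
\begin{eqnarray}
\fl S=2(1+a^2)\,v\,(a\cos\iota-v)\nonumber\\
+\,(\lambda-q^2)\left[(2m^2+e^2)\langle u^2\rangle-2m^2-4q^2j^2+6aqje+(1-2a^2)e^2\right].\label{S}
\end{eqnarray}
Here $m$ and $j$ are given by (\ref{norm}) and $e$ by the specific charge. The average $\langle u^2\rangle$ is a ratio of
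complete elliptic integrals which is determined by (\ref{V0}) and (\ref{osc}) and does not involve the surroundings.
Because $\alpha>0$, we conclude:

\emph{Sufficiently close to the horizon the orbits are stable (linearly stable for $\iota>0$) if $S>0$ and unstable if
$S<0$. For given $J$ and $Q$, the surroundings enter this criterion only through $\lambda$.}

For neutral particles $v=1/(2a\cos\iota)$, and $S>0$ becomes
\begin{equation}\label{neutral}
\fl (1+a^2)(2a^2-\sec^2\iota)>(\lambda-q^2)\left[(4a^2-\sec^2\iota)\langle\sin^2\theta\rangle+2q^2\right].
\end{equation}
For circular geodesics this reduces to
\begin{equation}\label{S0}
S_0\equiv2a^2-\lambda(1+2a^2)>0\,.
\end{equation}
The energy follows from (\ref{gamma}), which gives $E=\Omega L+e\Psi_{\rm H}+O(\sigma^2)$. For neutral particles obeying
(\ref{photon}) we have $L=sj$ and hence
\begin{equation}\label{bound}
\frac{E}{m}\to\frac{(1+a^2)M\Omega}{\sqrt{4a^2-\sec^2\iota}}\,.
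\end{equation}
With $t$ normalized at infinity, the orbits near the horizon are bound ($E<m$) if this limit is less than one, and
unbound if it exceeds one. Equations (\ref{photon}), (\ref{S0}) and (\ref{bound}) prove (\ref{main}).

The sign of $S_0$ also decides the cases of equality in the first two lines of (\ref{main}). For $e=0$ and $a\ge1/2$ we
set $j=1$ and solve (\ref{circ}) for $(\theta,g,m^2)$. The Jacobian is now $2PV_0''(\pi/2)\ne0$, and by section
\ref{sec:exist} the resulting family contains all time-like and null circular geodesics near the horizon. From (\ref{U}),
\begin{equation}
m^2=4a^2-1-4\alpha S_0\,\sigma_0+O(\sigma_0^2)\,,\qquad E=s\Omega+O(\sigma_0^2)\,.
\end{equation}
Thus for $a=1/2$ time-like circular geodesics reach the horizon if $S_0<0$ and do not if $S_0>0$. For
$s\Omega=\sqrt{4a^2-1}>0$ they are bound if $S_0<0$ and unbound if $S_0>0$. We leave open the case $S=0$, which involves
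the next order of the expansion, and the cases of equality for inclined orbits.

For the Kerr-Newman solution, $\lambda=q^2$ and $s\Omega=a$. The three thresholds for neutral particles are then
$a\cos\iota=1/2$, $1/\sqrt3$ and $1/\sqrt2$. For $\iota=0$ these are the values of \cite{UM}, and
$S_0=(1+a^2)(2a^2-1)$ is negative at the first two, in agreement with the non-strict inequalities found there. For
charged particles on circular orbits $S>0$ means $v<a$. By (\ref{exist}) such orbits reach the horizon for
$(1-2a^2)/\sqrt{1-a^2}<qe/m<1$, which is equation (50) of \cite{SG}.

For a distorted charged black hole the value $1/\sqrt2$ has no special role. If $\lambda\le1/3$, the circular geodesics
near the horizon are stable for all $a>1/2$. If $1/3<\lambda<2/3$, the threshold lies at
\begin{equation}
a_{\rm ms}=\sqrt{\frac{\lambda}{2(1-\lambda)}}\,,
\end{equation}
and if $\lambda\ge2/3$ they are unstable for all $a<1$. By section \ref{sec:range}, both stability and instability occur
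in exact solutions for every $a\in(1/2,1)$.

For an uncharged black hole, finally, $a=1$ and $\lambda=q=0$. Equations (\ref{exist}) and (\ref{S}) give
$v=1/(2\cos\iota)$ and $S=2-\sec^2\iota$ for particles of any charge. Orbits of massive particles reach the horizon for
$\iota<60^\circ$. They are stable there for $\iota<45^\circ$, which includes the circular orbits, and unstable for
$\iota>45^\circ$. By (\ref{osc}), the two critical inclinations correspond to the turning points
$\cos^2\theta=2\sqrt3-3$ and $\cos^2\theta=3-2\sqrt2$. These values, known for the extreme Kerr solution \cite{CD,SW},
therefore hold for every uncharged extreme black hole under the assumptions of sections \ref{sec:metric} and
\ref{sec:range}, however strong the external tidal and electromagnetic fields may be.

\end{document}
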